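# A sharp criterion for hadronic bound states above the QCD crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice $u$–$s$ correlator has been read as evidence for hadrons above the QCD crossover. Attraction between unbound quarks produces the same signal, so one needs to know how large that contribution can be. We determine its maximum at the two-body level. For attractive central color potentials of any range and shape, the absence of bound states implies $-\chi_{us}\le(2/\pi^2)(M/T)^2K_2(M/T)$, where $M$ is the two-quark threshold. The constant is optimal. For nonlocal interactions we find the exact range of the correlator at a given bound-state spectrum. Continuum lattice data exceed the limit by a factor $2.9(5)$ at 160 MeV and $1.8(3)$ at 165 MeV, and reach it near 170 MeV. Within the two-body quasi-particle description, kaon-like and pion-like bound states therefore exist above the crossover, whatever potential of this class is used.

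## 1. Introduction: Bound states in the deconfined medium

QCD passes from hadrons to quarks through a crossover at $T_{pc}=156.5(1.5)$ MeV. Bellwied [1], building on Ref. [2], compared the lattice $u$–$s$ correlator with a PNJL calculation that includes field fluctuations. The difference was attributed to color-neutral bound states at one to two times the transition temperature, with strange states surviving longer than light ones.

That argument rests on one tuned model, and it does not separate bound states from correlations in the continuum. Here we replace the comparison by an optimal inequality that holds for a whole class of interactions.

### 1.1 Bound-state models

Binary bound states in the plasma were proposed by Shuryak and Zahed [3], and flavor correlations were suggested as a test in Ref. [4]. Later work fitted mixtures of quarks and composites to susceptibilities [5], or extracted meson-like and baryon-like partial pressures in the charm sector [6].

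The closest dynamical study is the T-matrix calculation of Liu and Rapp [7]. It shows that the charm–light correlators are *compatible* with broad bound states for a particular potential. Compatibility does not establish existence, since perturbative gluon exchange already gives a negative off-diagonal correlator [8].

The classical sufficient conditions for binding [9] require the potential as input. We know of no earlier condition that uses only thermodynamic data and is independent of the potential.

### 1.2 Lattice QCD observables

We set $T=1$ and write $\chi_{fg}=\partial^2P/\partial\mu_f\partial\mu_g$ at zero chemical potential. With degenerate $u$ and $d$ quarks there are four independent second-order susceptibilities. We use the two off-diagonal ones and the sums $b_f=\sum_g\chi_{fg}$:

$$
\begin{aligned}
\chi_{us}&=-\chi^{BS}_{11}-\chi^{QS}_{11}, &\qquad \chi_{ud}&=5\chi^{BQ}_{11}-\chi^{BS}_{11}+\chi^{QS}_{11}-\chi^Q_2,\\
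b_s&=-3\chi^{BS}_{11}, & b_u&=9\chi^{BQ}_{11}-3\chi^{BS}_{11}.
\end{aligned}\tag{1}
$$

Continuum values are tabulated in Refs. [10, 11].

## 2. Comparison to two-body dynamics with and without bound states

### 2.1 The pair contribution

Consider quasi-quarks whose masses $M_f$ and interactions may depend on temperature but not on the chemical potentials. The relative motion of a pair is governed by

$$h_\lambda=h_0-\lambda V .$$

Here $h_0$ is $-\Delta$ plus any color-blind force, and $V$ is the color-exchange attraction in the singlet channel. Casimir scaling gives $\lambda=1,-\tfrac18$ for the quark–antiquark singlet and octet, and $\lambda=\tfrac12,-\tfrac14$ for the quark–quark antitriplet and sextet.

We use the relativistic mass operator of Ref. [12]. A level $E$ of $h_\lambda$ then has mass

$$m(E)=\sqrt{E+M_u^2}+\sqrt{E+M_s^2},$$

and bound states are the levels with $E<0$. Its Boltzmann weight is $w(E)=W(m(E))$, where

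$$W(m)=\int\!\frac{d^3P}{(2\pi)^3}\,e^{-\sqrt{P^2+m^2}}=\frac{m^2K_2(m)}{2\pi^2}.$$

The function $W$ is completely monotone in $m^2$. Also, $m(E)^2$ is a Bernstein function on $E>-\min M_f^2$, because it is positive there and maps the upper half-plane into itself. Hence $w$ is completely monotone, and

$$w(E)=\int_0^\infty e^{-\beta E}\,d\nu(\beta)\tag{2}$$

with a positive measure $\nu$. The nonrelativistic weight is a single exponential, so it is covered too.

At second order in the fugacities [13], the $u$–$s$ pairs contribute

$$2A\cosh(\mu_u-\mu_s)+2B\cosh(\mu_u+\mu_s)$$

to the pressure. With $Z(\lambda)=\mathrm{Tr}\,[w(h_\lambda)-w(-\Delta)]$, the coefficients are

$$A=Z(1)+8Z(-\tfrac18),\qquad B=3Z(\tfrac12)+6Z(-\tfrac14).$$

Define $\mathcal D\phi=\phi(1)+8\phi(-\tfrac18)-3\phi(\tfrac12)-6\phi(-\tfrac14)$. Then

$$-\chi_{us}=2F[w],\qquad F[w]=\mathcal DZ .\tag{3}$$

The color algebra enters through

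$$c_n=\mathcal D\lambda^n,\qquad f(X)=\mathcal De^{\lambda X}=\sum_n c_n\frac{X^n}{n!}.$$

These numbers satisfy

$$0=c_0=c_1=c_2<c_3=\tfrac{45}{64}<c_4=\tfrac{405}{512}<c_5<\dots<1 .\tag{4}$$

To see this, write

$$c_n-c_{n-1}=3\cdot2^{-n}-9(-\tfrac18)^{n-1}+\tfrac{15}2(-\tfrac14)^{n-1}.$$

For odd $n\ge3$ the third term outweighs the second. For even $n\ge4$ the first outweighs the third. Finally, $c_n\to1$.

### 2.2 Limits on the correlator

**Theorem 1.** *Let $h_\lambda=-\Delta-U_0(r)-\lambda U(r)$ in three dimensions, with arbitrary central $U_0,U\ge0$. If the color singlet has no bound state, that is $h_1\ge0$, then*

$$F[w]\le\tfrac12\,w(0)$$

*for every weight of the form (2). The constant $\tfrac12$ is optimal.*

The value $\tfrac12$ is familiar as the $s$-wave virial coefficient at unitarity [14]. The theorem says that no choice of range or shape exceeds it, even after all partial waves and color channels are summed.

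There are four spin states, and the spin singlet and triplet may have different potentials. Without bound states, Eq. (3) therefore gives

$$\boxed{\,-\chi_{us}\le4W(M_u+M_s),\qquad-\chi_{ud}\le4W(2M_u)\,}\tag{5}$$

The second result allows nonlocal and spin-dependent interactions. It also constrains the bound states when they exist.

**Theorem 2.** *Let $h_0\ge0$ and $V\ge0$ be Hermitian matrices of dimension at least $N$, with $\operatorname{rank}V\le N$. Let $E_1\le E_2\le\dots$ be the eigenvalues of $h_1$, all in the domain of $w$. Then*

$$\sum_{E_j<0}\mathcal D\,w(\lambda E_j)\;\le\;F[w]\;\le\;\sum_{j=1}^N w\big(\min(E_j,0)\big).\tag{6}$$

*For any prescribed set of at most $N$ bound-state energies, the lower limit is attained and the upper limit is the supremum.*

The inequalities do not depend on the dimension, so they survive the removal of a box and a momentum cutoff. The left side of (6) is a color-weighted analogue of the Planck–Larkin count of bound states [15]. It tends to the full Boltzmann weight for deeply bound levels.

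Both proofs use the following result of Heinävaara [16], which extends Stahl's theorem [17].

> If $\mathsf A,\mathsf B$ are Hermitian matrices, $\mathsf B\ge0$, and $g$ is smooth with $g^{(n)}\ge0$, then $\lambda\mapsto\mathrm{Tr}\,g(\mathsf A+\lambda\mathsf B)$ has a non-negative $n$-th derivative.

By (4), $\mathcal D$ is $\tfrac{45}{64}$ times a third divided difference. Consequently, for matrices with $V\ge0$,

$$F[\phi]\ge0\quad\text{if }\phi'''\le0\text{ on an interval containing the spectra of }h_\lambda,\ -\tfrac14\le\lambda\le1 .\tag{7}$$

### 2.3 Proof of Theorem 1

The color sum removes the first Born term from the $s$ wave. We show that this loss exceeds the contribution of all higher partial waves together.

**Reductions.** By (2) it suffices to treat $w=e^{-\beta E}$, and by rescaling $r$ we may set $\beta=1$. The Feynman–Kac formula gives

$$F=\int e^{Y}f(X)\,d\omega .$$

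Here $\omega$ is the positive measure on closed paths, and $X,Y\ge0$ are the time integrals of $U$ and $U_0$ along a path.

By (4), $f'\ge f\ge0$ on $[0,\infty)$, so $e^Yf(X)\le f(X+Y)$. We may therefore replace $U$ by $U+U_0$ and set $U_0=0$. By monotone convergence we may also take $U$ bounded with compact support.

In partial waves $F=\sum_\ell(2\ell+1)F_\ell$. Each $F_\ell$ has the same path representation with a positive measure.

**Step 1: the $s$ wave.** Equation (4) gives $f(X)\le e^X-1-X$. With the singlet $s$-wave phase shift $\delta$, this yields

$$F_0\le\frac1\pi\int_0^\infty e^{-E}\delta(E)\,dE-\frac1{\sqrt{4\pi}}\int_0^\infty U(r)\,(1-e^{-r^2})\,dr .\tag{8}$$

The last term is the first Born term, computed with the Dirichlet heat kernel.

We claim that $\delta\le\pi/2$. Since there is no bound state, the regular solution of $u''=-Uu$ is positive for $r>0$. It is concave, so $u'\ge0$ and $u\ge ru'$. For $k=\sqrt E$, define $\theta(r)\in[0,\pi/2]$ by $\tan\theta=k(u-ru')/u'$. Differentiation gives

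$$\theta'=\frac Uk(\sin\theta+kr\cos\theta)^2\ge\frac Uk\sin^2(kr+\theta),\qquad\theta(0)=0 .$$

The phase shift is the value at large $r$ of the solution of the variable-phase equation [9]

$$\delta'=\frac Uk\sin^2(kr+\delta),\qquad\delta(0)=0 .$$

Comparison gives $\delta\le\theta\le\pi/2$. The first term in (8) is thus at most $\tfrac12$.

**Step 2: an operator bound.** Fix $\kappa^2=5/4$ and define

$$G_\ell=\Big(-\partial_r^2+\frac{\ell(\ell+1)}{r^2}+\kappa^2\Big)^{-1},\qquad \mathsf K_\ell=\sqrt U\,G_\ell\sqrt U,\qquad\gamma_\ell(r)=\frac{G_\ell(r,r)}r .$$

The kernel increases if we set $\kappa=0$. It also increases if we remove the centrifugal term and the wall at $r=0$. Hence

$$\gamma_\ell(r)\le\min\Big\{\frac1{2\ell+1},\frac1{2\kappa r}\Big\}.\tag{9}$$

Write $G_\ell(r,r')=\varphi_-(r_<)\varphi_+(r_>)$ with unit Wronskian, and put $t=\varphi_-/\varphi_+$. Then $(\ln t)'=1/(r\gamma_\ell)\ge1/r$. It follows that

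$$G_\ell(r,r')=\Big[G_\ell(r,r)\,G_\ell(r',r')\,\frac{t(r_<)}{t(r_>)}\Big]^{1/2}\le\sqrt{\gamma_\ell(r)\gamma_\ell(r')}\;\min(r,r').$$

Now $\min(r,r')$ is the zero-energy $s$-wave Green function. By the Birman–Schwinger principle, $h_1\ge0$ implies that the kernel $\sqrt{U(r)}\min(r,r')\sqrt{U(r')}$ has norm at most one. It dominates the non-negative kernel of $\gamma_\ell^{-1/2}\mathsf K_\ell\gamma_\ell^{-1/2}$. We obtain the operator inequalities

$$0\le\mathsf K_\ell\le\gamma_\ell,\qquad\mathsf K_\ell^{\,n-1}\le(2\ell+1)^{2-n}\,\gamma_\ell\quad(n\ge2).\tag{10}$$

**Step 3: comparison with a resolvent.** Let $C=\tfrac{128}3e^{\kappa^2-4}$. Then $6C/(E+\kappa^2)^4\ge e^{-E}$ for all $E\ge0$. Apply (7) to $\phi=C/(E+\kappa^2)-e^{-E}$ and expand the resolvent in $\lambda$. For $\ell\ge1$ this gives

$$F_\ell\le C\sum_{n\ge3}c_n\,\mathrm{Tr}\big[\mathsf K_\ell^{\,n-1}\sqrt U\,G_\ell^2\sqrt U\big].\tag{11}$$

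To justify the use of (7), work first on a finite interval with Dirichlet ends and finitely many modes. The traces converge as the number of modes grows. The finite-interval kernels are bounded by the half-line kernels, and $F_\ell$ is the increasing limit of its finite-interval values by the path representation.

Put $x=\kappa r$ and $a_\ell(r)=4\kappa^3(G_\ell^2)(r,r)$. Comparison with the free line bounds each $a_\ell$. The three-dimensional value $(-\Delta+\kappa^2)^{-2}(\mathbf r,\mathbf r)=1/(8\pi\kappa)$ fixes their sum:

$$0\le a_\ell\le1,\qquad\sum_{\ell\ge0}(2\ell+1)a_\ell=2x^2 .\tag{12}$$

Combining (10) and (11),

$$\sum_{\ell\ge1}(2\ell+1)F_\ell\le\frac C{4\kappa^3}\int_0^\infty U\,S\,dr,\qquad S=\sum_{\ell\ge1}\sigma_\ell\gamma_\ell a_\ell ,\tag{13}$$

where

$$\sigma_\ell=\sum_{n\ge3}c_n(2\ell+1)^{3-n}\le\frac{45}{64}+\frac{405}{512(2\ell+1)}+\frac1{2\ell(2\ell+1)} .$$

Thus $\sigma_1,\dots,\sigma_5$ are at most $1.134,\ 0.912,\ 0.840,\ 0.805,\ 0.785$. For $\ell\ge6$ we have $\sigma_\ell\le0.775$.

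**Step 4: the sum over partial waves.** We have $4\kappa^3/(C\sqrt{4\pi})>0.578$ and $r^2=0.8x^2$. So (13) is at most the Born term in (8), provided that

$$S\le Q(x^2):=0.578\,(1-e^{-0.8x^2}).$$

The function $Q$ is increasing and concave in $x^2$, with $Q(0)=0$, $Q(1.5)>0.403$ and $Q(3.75)>0.549$. We treat three ranges, using (9) and (12).

(i) For $x^2\le1.5$, use $\gamma_\ell\le1/(2\ell+1)$. Then

$$S\le\frac{1.134}{9}\,2x^2=0.252x^2 .$$

This linear bound equals $0.378$ at $x^2=1.5$, so it lies below $Q$ on the whole range.

(ii) For $1.5\le x^2\le3.75$, separate the term $\ell=1$:

$$S\le0.378\,a_1+\frac{0.912}{25}(2x^2-3a_1)\le0.378+0.0365\,(2x^2-3).$$

The endpoint values are $0.378$ and less than $0.543$. By concavity this bound also lies below $Q$.

(iii) For $x^2\ge3.75$, let $L=\sum_{\ell\ge1}a_\ell$. At fixed $L$, the sum $\sum_{\ell\ge1}(2\ell+1)a_\ell$ is smallest when the lowest $\ell$ are filled first. Hence $L^2+2L\le2x^2$, and

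$$L\le\sqrt{1+2x^2}-1\le\sqrt2\,x-0.81 .$$

The five excesses of $\sigma_\ell$ over $0.775$ add up to at most $0.601$. Using $\gamma_\ell\le1/(2x)$,

$$S\le\frac{0.775L+0.601}{2x}\le\frac{0.775}{\sqrt2}<0.549<Q .$$

Adding (8) and (13) now gives $F\le\tfrac12$.

**Optimality.** Take a square well of critical depth and let its radius tend to zero. At each fixed energy, the singlet $s$-wave phase shift tends to $\pi/2$. In the other three channels the scattering lengths vanish with the radius, and the phase shifts tend to zero. All four phase shifts stay bounded, so $F_0\to\tfrac12w(0)$. Since every $F_\ell\ge0$, the constant cannot be lowered. ∎

### 2.4 Proof of Theorem 2

By (2) we again take $w=e^{-\beta E}$. By continuity we may assume $h_0>0$. Write

$$\mathrm{Tr}\,e^{-\beta h_\lambda}=\sum_{k\ge0}t_k\lambda^k .$$

Heinävaara's result with $g=\exp$ gives $t_k\ge0$, and $F=\sum_kc_kt_k$.

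**Upper limit.** By (4), $F\le\mathrm{Tr}\,(e^{-\beta h_1}-e^{-\beta h_0})$. A perturbation of rank at most $N$ satisfies $E_{j+N}(h_1)\ge E_j(h_0)$. The trace difference is therefore at most $\sum_{j\le N}e^{-\beta E_j}$, which gives the right side of (6).

**Lower limit.** Define

$$g_n(y)=\begin{cases}e^y,&y\le0,\\[2pt] \sum_{k<n}y^k/k!,&y>0.\end{cases}$$

This function is $C^{n-1}$ and has a non-negative $n$-th derivative. After mollification, Heinävaara's result shows that $\mathrm{Tr}\,g_n(-\beta h_\lambda)$ at $\lambda=1$ is at least its Taylor polynomial of degree $n-1$ about $\lambda=0$.

Near $\lambda=0$ the spectrum of $-\beta h_\lambda$ is negative. The Taylor coefficients are therefore the $t_k$. Subtracting from $\mathrm{Tr}\,e^{-\beta h_1}$ gives

$$\sum_{k\ge n}t_k\;\ge\;\sum_{E_j<0}\;\sum_{k\ge n}\frac{(\beta|E_j|)^k}{k!}.$$

Multiply by $c_n-c_{n-1}\ge0$ and sum over $n\ge3$. The result is $F\ge\sum_{E_j<0}f(\beta|E_j|)$, which is the left side of (6).

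**Sharpness.** Take $h_0=\mathrm{diag}(\epsilon_j)$ and $V=\mathrm{diag}(\epsilon_j-E_j)$ for $j\le N$. Set $E_j=0$ for the channels without a bound state. Channel $j$ contributes

$$e^{-\beta\epsilon_j}f\big(\beta(\epsilon_j-E_j)\big).$$

As $\epsilon_j$ goes from $0$ to $\infty$, this runs continuously from $f(\beta|E_j|)$ to $e^{-\beta E_j}$. ∎

## 3. Lattice evidence

To test (5) we need lower bounds on the quasi-quark masses. The sums $b_f$ provide them.

Quark–antiquark pairs do not contribute to $b_f$. Free quarks contribute, through second order in the fugacity,

$$\chi_0(M_f)=\frac6{\pi^2}M_f^2\,[K_2(M_f)-K_2(2M_f)],$$

which is a decreasing function of $M_f$.

The direct quark–quark terms are non-negative, because their path integrand is $e^Y(3e^{X/2}+6e^{-X/4})-9\ge0$. Like flavors also have an exchange term. For a spin-independent color potential its integrand is $3(e^{X/2}-1)+6(1-e^{-X/4})\ge0$. For other forces we assume that the total like-flavor term remains non-negative.

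It follows that $M_f\ge m_f$, where $\chi_0(m_f)=b_f$. Since $W$ is decreasing, a bound state must exist in the corresponding channel whenever one of the ratios

$$R_{us}=\frac{-\chi_{us}}{4W(m_u+m_s)},\qquad R_{ud}=\frac{-\chi_{ud}}{4W(2m_u)}$$

exceeds one.

Adding an ideal gas of baryons only strengthens this conclusion. Baryons contribute positively to $\chi_{us}$, $\chi_{ud}$ and $b_f$, so subtracting them increases both ratios.

The table follows from Eq. (1), Table II of Ref. [10] and tabulated Bessel functions. The covariances are not given there, so the first quoted errors are propagated and added linearly. The common uncertainty of the temperature scale is 0.6 MeV. The value of $\chi_2^Q$, which enters only $R_{ud}$, refers to lattices of aspect ratio four.

| $T$ [MeV] | $-\chi_{us}$ | $-\chi_{ud}$ | $b_u$ | $b_s$ | $m_u$ | $m_s$ | $R_{us}$ | $R_{ud}$ |
|---|---|---|---|---|---|---|---|---|
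| 160 | 0.0385 | 0.109 | 0.467 | 0.233 | 2.40 | 3.53 | **2.9(5)** | **3.5(5)** |
| 165 | 0.0362 | 0.094 | 0.533 | 0.281 | 2.15 | 3.24 | **1.8(3)** | **2.1(3)** |
| 170 | 0.0337 | 0.079 | 0.588 | 0.329 | 1.95 | 2.99 | 1.2(2) | 1.3(2) |
| 175 | 0.0309 | 0.069 | 0.626 | 0.373 | 1.82 | 2.79 | 0.85(21) | 0.94(21) |

The independent data of Ref. [11] give the central values $R_{us}=2.5,\ 1.7,\ 1.2,\ 0.8$ at these temperatures, and $0.4$ at 190 MeV.

Both limits are clearly exceeded at 160 and 165 MeV, above $T_{pc}$. At 170 MeV the excess is within or close to the errors.

The test cannot be improved with second-order data in this class of models. Suppose both ratios lie between zero and one. Set $M_f=m_f$ and choose very short-ranged, subcritical potentials for each flavor pair. The quark–quark terms vanish with the range, and tuning the depth gives any correlator below the limit (5). All four susceptibilities are then reproduced, to any accuracy, with no bound state. The central values at 175 MeV are of this kind.

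Theorem 2 adds a limit on the mass. For an interaction of rank $N$, the lightest $u\bar s$ state obeys $W(m)\ge-\chi_{us}/(2N)$. At 160 MeV the central values give:

- $m\le0.87$ GeV for a separable interaction acting in all four $s$-wave spin states;
- $m\le0.57$ GeV for a single attractive channel.

The threshold obtained from the table is at least about 0.95 GeV. We quote no number from the lower limit in (6), because baryons would weaken it.

These conclusions are conditional on the quasi-particle description. The theorems are exact for its two-body sector, but they are not theorems about full QCD. We have not bounded three-body scattering, quark widths or a Polyakov-loop suppression of the quark density. Where the limit is clearly exceeded, the Boltzmann factors $e^{-M_f}$ are at most $0.12$ for light quarks and $0.04$ for strange quarks.

## 4. Conclusions

The largest flavor correlator that unbound quark pairs can produce with attractive central color forces is exactly the limit (5). For general non-negative interactions, Eq. (6) gives the exact range of the correlator at a given bound-state spectrum. The inference from $\chi_{us}$ to bound states, made in Refs. [1, 2] by comparison with one model, thus becomes a sharp test that does not require knowing the potential.

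Within the two-body description, the lattice data require kaon-like and pion-like bound states at 160 and 165 MeV. The requirement ends between about 170 and 175 MeV, well below the range suggested in Ref. [1]. Bound states may persist at higher temperatures, but there the second-order susceptibilities no longer establish them. The strange and light ratios cross one together within errors, so this test gives no indication that strange mesons outlive light ones.

## References

[1] R. Bellwied, PoS Bormio2012, arXiv:1205.3625.

[2] C. Ratti, R. Bellwied, M. Cristoforetti and M. Barbaro, Phys. Rev. D 85 (2012) 014004.

[3] E. V. Shuryak and I. Zahed, Phys. Rev. D 70 (2004) 054507.

[4] V. Koch, A. Majumder and J. Randrup, Phys. Rev. Lett. 95 (2005) 182301.

[5] J. Liao and E. V. Shuryak, arXiv:hep-ph/0510110.

[6] S. Mukherjee, P. Petreczky and S. Sharma, Phys. Rev. D 93 (2016) 014502; A. Bazavov et al., arXiv:2312.12857; O. Kaczmarek et al., arXiv:2505.01734.

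[7] S. Y. F. Liu and R. Rapp, arXiv:2111.13620.

[8] J.-P. Blaizot, E. Iancu and A. Rebhan, Phys. Lett. B 523 (2001) 143.

[9] F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic Press, 1967); F. Brau, arXiv:math-ph/0401023.

[10] D. Bollweg et al. (HotQCD), arXiv:2107.10011.

[11] R. Bellwied et al., arXiv:1910.14592, Table I.

[12] B. Bakamjian and L. H. Thomas, Phys. Rev. 92 (1953) 1300; F. Coester, S. C. Pieper and F. J. D. Serduke, Phys. Rev. C 11 (1975) 1.

[13] E. Beth and G. E. Uhlenbeck, Physica 4 (1937) 915; R. Dashen, S. Ma and H. J. Bernstein, Phys. Rev. 187 (1969) 345.

[14] T.-L. Ho and E. J. Mueller, Phys. Rev. Lett. 92 (2004) 160404.

[15] D. Bollé, Phys. Rev. A 36 (1987) 3259.

[16] O. Heinävaara, *Tracial joint spectral measures*, arXiv:2310.03227. For operator versions see C. Pradhan and A. Skripka, arXiv:2512.05587.

[17] H. Stahl, Acta Math. 211 (2013) 255.
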